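# Theta Series and the Quadrics Containing a $(1,d)$-polarized Abelian Surface

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

This note concerns the homogeneous ideal of a complex abelian surface $A$ embedded by an ample line bundle $\mathcal L$. When $\mathcal L$ is a fourth or higher power, the ideal is generated by quadrics, by classical work of Mumford and Kempf. For line bundles which are not powers, the basic result is due to Gross and Popescu [GP]:

**Theorem.** *Let $d\ge 10$, and let $(A,\mathcal L)$ be a general polarized abelian surface of type $(1,d)$. Then $\mathcal L$ embeds $A$ in $\mathbf P^{d-1}$ as a projectively normal surface whose homogeneous ideal is generated by quadrics.*

We give a short proof. Beyond textbook facts on abelian varieties and their moduli, it uses only the multiplication of Laurent series and the semicontinuity of the rank of a matrix.

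The earlier proofs are of two kinds. The one in [GP] constructs matrices of theta relations and evaluates them at 2-torsion points. It then reaches a Stanley–Reisner scheme through a chain of degenerations involving translation scrolls and secant varieties of elliptic curves. Even and odd $d$ are treated separately.

The later proofs rest on a criterion of Jiang–Pareschi [JP], Caucci [Ca] and Ito [It2], which comes from generic vanishing and the Fourier–Mukai transform. With it Ito [It1] obtained the range $d\ge 13$, and Rojas [Ro] obtained $d\ge10$ by wall-crossing for Bridgeland stability conditions. Building on these methods, Li, Song and Wang [LSW] have determined exactly which surfaces are exceptional. These papers also treat higher syzygies, and [GP] also describes the quadrics explicitly and applies them to moduli. We do not reprove those further results.

Our method is to write down the $d$ series
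$$\theta_i=\sum_{a+3b\,\equiv\, i \bmod d} q^{a^2+b^2}z_1^az_2^b ,$$
which form a basis of sections on a $(1,d)$-polarized surface $A_q$, and to multiply them. Among all $n$-tuples of lattice points with a given sum, the sum of the squared lengths is least when the points are vertices of one unit square. So, after its rows are rescaled, the matrix of $\operatorname{Sym}^nH^0(\mathcal L)\to H^0(\mathcal L^n)$ tends as $q\to0$ to an explicit matrix of zeros and ones. For this matrix the theorem can be checked in a few lines, for all $d\ge 10$ at once. No limit surface has to be constructed or smoothed.

Two ideas are borrowed. That the leading terms of theta series are governed by a periodic tiling is the principle behind the degenerations of Mumford [Mu] and Alexeev–Nakamura [AN]; see also [GS], §2. The choice of the form $a+3b$ comes from [GP]: our limiting quadrics are those of their Theorem 4.6, which was itself inspired by [ES]. Lemma 3.1 below is a shortened counterpart of the computation made there. The simplification is that we obtain these quadrics, and the Hilbert function they should have, directly from the coefficients of the series. No result of any of these papers is assumed.

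In §1 we set up the series, in §2 we compute the limit, and in §3 we prove the theorem. The first two sections are no longer in dimension $g$ than in dimension two, so we write them for all $g$. In §4, which is not needed for surfaces, one more combinatorial lemma gives the following:

**Theorem.** *If $d>3^g$, then a general $g$-dimensional polarized abelian variety of type $(1,\dots,1,d)$ is projectively normal, and its homogeneous ideal is generated by quadrics.*

The best earlier bound for arbitrary $g$ that we know of is $d\ge(3^{g+1}-1)/2$, proved in [It1].

## §1. Generalities.

### §1.1. Theta series.

Fix $g\ge1$ and $d>3^g$. For surfaces this means $g=2$ and $d\ge10$. Define
$$\ell:\mathbf Z^g\to\mathbf Z/d\mathbf Z,\qquad \ell(a_0,\dots,a_{g-1})=a_0+3a_1+\dots+3^{g-1}a_{g-1},$$
and let $\Lambda=\ker\ell$. The $3^g$ sums $\sum 3^ka_k$ with $a_k\in\{0,\pm1\}$ are exactly the integers of absolute value at most $(3^g-1)/2$. Hence
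$$\ell \text{ is injective on } \{0,\pm1\}^g. \tag{1}$$

For $0<|q|<1$, let $A_q$ be the quotient of $(\mathbf C^*)^g$ by the subgroup $\{q^{2\lambda}\mid\lambda\in\Lambda\}$, where the power is taken coordinate by coordinate. Let $\mathcal L_q$ be the line bundle on $A_q$ with factor of automorphy $q^{-|\lambda|^2}z^{-\lambda}$. Here $|\cdot|$ is the Euclidean norm and $z^\lambda$ is the Laurent monomial with exponent $\lambda$. The sections of $\mathcal L_q^n$ are the holomorphic functions on $(\mathbf C^*)^g$ with
$$f(q^{2\lambda}z)=q^{-n|\lambda|^2}z^{-n\lambda}f(z)\qquad\text{for all }\lambda\in\Lambda. \tag{2}$$

The bundle $\mathcal L_q$ is ample of type $D=\operatorname{diag}(1,\dots,1,d)$. To see this, note that $\mathbf Z^g/\Lambda$ is cyclic of order $d$. So $\Lambda$ has a basis $\lambda_1,\dots,\lambda_g$ such that $\lambda_1,\dots,\lambda_{g-1},\lambda_g/d$ is a basis of $\mathbf Z^g$. Write $q=e^{\pi \mathrm i\tau}$ and $z=e^{2\pi \mathrm i\zeta}$, and use the coordinates $w_k=\lambda_k\cdot\zeta$. Then $A_q$ has period matrix $(\Omega,D)$, where $\Omega=\tau(\lambda_j\cdot\lambda_k)_{j,k}$ is symmetric with positive definite imaginary part. For $n=1$, equation (2) becomes
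$$f(w+\Omega a+Db)=\exp(-\pi \mathrm i\,a^t\Omega a-2\pi \mathrm i\,a^tw)f(w),\qquad a,b\in\mathbf Z^g,$$
which is the classical factor of automorphy of type $D$ ([LB], Chapter 8).

For a Laurent series $f=\sum c_uz^u$, equation (2) reads
$$c_{u+n\lambda}=q^{2u\cdot\lambda+n|\lambda|^2}c_u .$$
Fix a set $U_n$ of representatives of $\mathbf Z^g/n\Lambda$; it has $dn^g$ elements. Then *a section of $\mathcal L_q^n$ is determined by its coefficients $c_u$ with $u\in U_n$.* In particular, the $d$ linearly independent sections
$$\theta_i=\sum_{\ell(v)=i}q^{|v|^2}z^v,\qquad i\in\mathbf Z/d\mathbf Z,$$
form a basis of $H^0(\mathcal L_q)$.

### §1.2. Moduli.

An ample line bundle $\mathcal L$ on an abelian variety $A$ has *property $N_1$* if the map $\operatorname{Sym}H^0(\mathcal L)\to\bigoplus_{n\ge0} H^0(\mathcal L^n)$ is surjective and its kernel is generated by quadrics. In that case $\mathcal L$ is very ample, the embedding is projectively normal, and the kernel is the homogeneous ideal of $A$. The property depends only on the polarization, since ample line bundles with the same class are translates of each other.

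We use the standard fact that all polarized abelian varieties of type $D$ occur as fibres of one abelian scheme $\mathcal X\to B$, with a relatively ample line bundle $\mathcal L$, over an irreducible variety $B$ (see [LB], Chapter 8, and [MFK], Chapters 6 and 7). The next lemma is also standard.

**Lemma 1.1.** *If one polarized abelian variety of type $D$ has property $N_1$, then so do all those in a dense Zariski open subset of the moduli space.*

*Proof:* Replace $B$ by an affine neighborhood of the given point. The algebra $R=\bigoplus H^0(\mathcal X,\mathcal L^n)$ is finitely generated over $\mathcal O(B)$. Ample line bundles on abelian varieties have no higher cohomology, so each $R_n$ is locally free and commutes with base change.

Apply Nakayama's lemma in the finitely many degrees of a set of generators of $R$. After shrinking $B$, the map $\operatorname{Sym}R_1\to R$ is surjective. Its kernel $I$ is finitely generated, and it restricts to the corresponding kernel on each fibre because the $R_n$ are locally free. By Nakayama's lemma in the degrees of the generators of $I$, we may shrink $B$ again so that $I_2$ generates $I$. The image of $B$ in the moduli space is still dense and constructible, so it contains a dense open set. $\bullet$

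## §2. Degeneration of the multiplication maps.

Let $S=\mathbf C[x_i\mid i\in\mathbf Z/d\mathbf Z]$.

**Definition.** A tuple $(v_1,\dots,v_n)$ of points of $\mathbf Z^g$ is a *lift* of the monomial $x_{\ell(v_1)}\cdots x_{\ell(v_n)}$. The tuple is *tight* if $v_j-v_k\in\{0,\pm1\}^g$ for all $j,k$, that is, if its points are vertices of one unit cube. A monomial is *tight* if it has a tight lift.

A *swap* exchanges the entries of two points of a tuple in one coordinate. Swaps preserve both tightness and the sum of the tuple.

**Lemma 2.1.** *Let $u\in\mathbf Z^g$ and $n\ge1$.*

*a) There is a tight $n$-tuple with sum $u$, and any two are related by a sequence of swaps.*

*b) Among the $n$-tuples with sum $u$, the minimum $\mu_n(u)$ of $|v_1|^2+\dots+|v_n|^2$ is attained exactly at the tight ones.*

*Proof:* Each coordinate can be treated separately, so assume $g=1$. Write $u=na+b$ with $0\le b<n$. The tight tuples with sum $u$ are the arrangements of $b$ copies of $a+1$ and $n-b$ copies of $a$. This gives a), and shows that they all have the same sum of squares. Any other tuple has two entries with $v_j\ge v_k+2$, and replacing these by $v_j-1$ and $v_k+1$ lowers the sum of squares. $\bullet$

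For $0<|q|<1$, let $\Phi_n(q)$ be the composition
$$S_n\longrightarrow H^0(\mathcal L_q^n)\hookrightarrow\mathbf C^{U_n}.$$
The first map substitutes $\theta_i$ for $x_i$. The second sends $\sum c_uz^u$ to $(q^{-\mu_n(u)}c_u)_{u\in U_n}$, and is injective by §1.1. Multiplying out the series, we find that the $u$-th coordinate of $\Phi_n(q)(x_{i_1}\cdots x_{i_n})$ is
$$\sum_{\substack{v_1+\dots+v_n=u\\ \ell(v_1)=i_1,\ \dots,\ \ell(v_n)=i_n}}q^{|v_1|^2+\dots+|v_n|^2-\mu_n(u)}. \tag{3}$$
This series converges for $0<|q|<1$ and has no negative exponents. Thus $\Phi_n(q)$ extends holomorphically to $q=0$.

**Proposition 2.2.** *The map $\Phi_n(0)$ kills every monomial which is not tight. It sends a monomial with a tight lift $(v_1,\dots,v_n)$ to the standard basis vector $e_u$, where $u\in U_n$ is congruent to $v_1+\dots+v_n$ modulo $n\Lambda$. In particular, $\Phi_n(0)$ is surjective.*

*Proof:* By Lemma 2.1 b), the constant term of (3) counts the tight tuples with sum $u$ and with $\ell(v_k)=i_k$ for all $k$. By (1), the differences $v_k-v_1$ in a tight tuple are determined by the $i_k$. So a tight tuple with these indices, if it exists, is unique up to translating all its points by one $\lambda\in\Lambda$. This translation changes the sum by $n\lambda$, so exactly one translate has its sum in $U_n$. Surjectivity follows from Lemma 2.1 a). $\bullet$

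**Definition.** Let $J\subseteq S$ be the ideal generated by the quadratic monomials which are not tight, together with the binomials
$$x_{\ell(v)}x_{\ell(w)}-x_{\ell(v')}x_{\ell(w')},$$
where $(v,w)$ and $(v',w')$ are tight pairs with $v+w=v'+w'$.

**Proposition 2.3.** *Suppose that every monomial outside $J$ is tight. Then the general polarized abelian variety of type $(1,\dots,1,d)$ has property $N_1$.*

*Proof:* By hypothesis, tight monomials span $S_n/J_n$. Each has a tight lift with sum in $U_n$. A swap in a tight tuple does not change its monomial modulo $J$, so by Lemma 2.1 a) tight tuples with the same sum give congruent monomials. Therefore
$$\dim S_n/J_n\le dn^g .$$

Since $\Phi_2(0)$ is surjective, Cramer's rule gives a basis $Q_1(q),\dots,Q_r(q)$ of $\ker\Phi_2(q)$ which is holomorphic on a disc $\Delta$ around $0$. Let $J(q)$ be the ideal generated by these quadrics. Proposition 2.2 shows that $J\subseteq J(0)$. Moreover, $J(q)_n$ is the image of a linear map $S_{n-2}^{\oplus r}\to S_n$ depending holomorphically on $q$.

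Outside a discrete subset of $\Delta$, a holomorphic matrix has rank at least its rank at $0$. Avoiding countably many points, we can therefore choose $q\ne0$ in $\Delta$ such that, for all $n\ge2$,
$$\Phi_n(q)\text{ is surjective}\qquad\text{and}\qquad\dim S_n/J(q)_n\le dn^g .$$
By the first condition, $S_n\to H^0(\mathcal L_q^n)$ is surjective and its kernel has codimension $dn^g$. This kernel contains $J(q)_n$, so by the second condition it equals $J(q)_n$. Hence $\mathcal L_q$ has property $N_1$, and Lemma 1.1 applies. $\bullet$

## §3. Quadrics defining abelian surfaces.

Now let $g=2$ and $d\ge10$, so that $\ell(a,b)=a+3b$. A monomial is tight exactly when all its indices lie in one set $\{i,i+1,i+3,i+4\}$, the image of a unit square. The two diagonals of a square have the same sum, so modulo $J$ we have
$$x_ix_{i+4}\equiv x_{i+1}x_{i+3},\qquad\qquad x_ix_j\equiv0\quad\text{unless } j-i\in\{0,\pm1,\pm2,\pm3,\pm4\}.$$
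In particular $x_ix_{i+5}\equiv0$, because $d\ge10$. Shifting all indices by a constant preserves both $J$ and tightness.

**Lemma 3.1.** *Every monomial $M\notin J$ is tight.*

*Proof:* Suppose first that two indices of $M$ differ by $2$ or $4$. After a shift, $M$ is $x_0x_4N$ or $x_1x_3N$ for some monomial $N$. If $x_j$ divides $N$, then
$$x_0x_4x_j\equiv x_1x_3x_j\not\equiv0,$$
so we may take $-4\le j\le4$. The values $j=-4,-2,-1$ are excluded, since $x_{-4}x_1$, $x_{-2}x_3$ and $x_{-1}x_4$ lie in $J$. The values $j=-3$ and $j=2$ are excluded by
$$(x_{-3}x_1)\,x_3\equiv x_{-2}x_0x_3\equiv0,\qquad (x_0x_2)\,x_4\equiv x_{-1}x_3x_4\equiv0 .$$
Hence $j\in\{0,1,3,4\}$, and $M$ is tight.

Otherwise, any two distinct indices of $M$ differ by $\pm1$ or $\pm3$. If there were three distinct indices, a sum of three of the numbers $\pm1,\pm3$ would be divisible by $d$. This is impossible, since such a sum is odd and has absolute value at most $9$. So the indices of $M$ lie in a set $\{i,i+1\}$ or $\{i,i+3\}$, and again $M$ is tight. $\bullet$

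**Theorem 3.2.** *For $d\ge10$, the general $(1,d)$-polarized abelian surface is projectively normal in $\mathbf P^{d-1}$, and its homogeneous ideal is generated by quadrics.*

*Proof:* Combine Lemma 3.1 and Proposition 2.3. $\bullet$

*Remark 3.3.* As noted in [GP], the bound is sharp. For instance, a projectively normal surface of type $(1,9)$ lies on $45-36=9$ independent quadrics. Their multiples span at most $81$ of the $165-81=84$ independent cubics containing it.

## §4. Abelian varieties of higher dimension.

We return to arbitrary $g$ and $d>3^g$, and put $m=(3^g-1)/2$. For an integer $r\in[-m,m]$, write $r=\sum_{k=0}^{g-1} 3^kr_k$ with *digits* $r_k\in\{0,\pm1\}$. If $r+3^kc$ also lies in $[-m,m]$, its $k$-th digit is congruent to $r_k+c$ modulo $3$.

A quadratic monomial $x_ix_j$ is tight exactly when $j-i$ has a representative in $[-m,m]$. The substitutions $x_i\mapsto x_{c+i}$ and $x_i\mapsto x_{c-i}$ preserve both $J$ and tightness.

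**Lemma 4.1.** *Every cubic monomial outside $J$ is tight.*

*Proof:* Call a triple $(r,s,t)$ of integers in $[-m,m]$ *live* if $d$ divides $r+s+t$ and $x_0x_rx_{r+s}\notin J$. By the symmetries above, a live triple remains live when it is permuted or multiplied by $-1$.

The quadratic factors of a cubic monomial outside $J$ are tight. So, up to a shift, the monomial is $x_0x_rx_{r+s}$ for a live triple $(r,s,t)$. If $r_k+s_k+t_k=0$ for all $k$, then the points $0$, $(r_k)_k$ and $(-t_k)_k$ form a tight lift. It therefore suffices to show that these digit sums vanish for every live triple.

Suppose not. Let $k$ be the least index for which some live triple has $r_k+s_k+t_k\neq0$, and put $p=3^k$. Then $p$ divides the sum of every live triple. We claim:
$$\text{if $(r,s,t)$ is live and $r_k=\epsilon=\pm1$, then $(r-2\epsilon p,\ s+\epsilon p,\ t+\epsilon p)$ is live.} \tag{4}$$

We may assume $\epsilon=1$. A swap in the $k$-th coordinate gives $x_0x_r\equiv x_px_{r-p}$, so $x_px_{r-p}x_{r+s}\notin J$. Taking differences of indices, we see that $(r-2p,s+p,t+p)$ is congruent modulo $d$ to a live triple $T$. The entry $r-2p$ already lies in $[-m,m]$, since it arises from $r$ by changing the sign of a digit.

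Suppose that one or both of the other entries exceed $m$. Such an entry is at most $m+p\le2m<d$, so the corresponding entry of $T$ is obtained by subtracting $d$ once. This forces $m+p-d\ge-m$, and hence
$$3^g<d<3^g+p .$$
On the other hand, the sum of $T$ is $r+s+t-d$ or $r+s+t-2d$, so $p$ divides $d$. Since $p$ also divides $3^g$, this is impossible, and (4) is proved.

Now take a live triple with $r_k+s_k+t_k\neq0$. Either two of these three digits are equal and nonzero, or exactly one is nonzero. In the second case, (4) turns the digits $(\epsilon,0,0)$ into $(-\epsilon,\epsilon,\epsilon)$. So, by symmetry, there is a live triple with $r_k=s_k=1$. Choose one with $s$ as large as possible.

By (4), the triple $(r-2p,s+p,t+p)$ is live, and its second entry has $k$-th digit $-1$. Applying (4) to that entry, we find that $(r-3p,s+3p,t)$ is live. Its first two entries again have $k$-th digit $1$, which contradicts the choice of $s$. $\bullet$

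**Theorem 4.2.** *For $d>3^g$, the general $g$-dimensional polarized abelian variety of type $(1,\dots,1,d)$ has property $N_1$.*

*Proof:* Let $M=x_{i_1}\cdots x_{i_n}\notin J$, and choose $v_1$ with $\ell(v_1)=i_1$. The quadratic factors of $M$ are tight, so by (1) there is, for each $k$, a unique $v_k\in v_1+\{0,\pm1\}^g$ with $\ell(v_k)=i_k$.

For $1<j<k$, Lemma 4.1 gives a tight lift of $x_{i_1}x_{i_j}x_{i_k}$. Translate it by an element of $\Lambda$ so that its first point is $v_1$. By uniqueness it is then $(v_1,v_j,v_k)$, so $v_j-v_k\in\{0,\pm1\}^g$. Thus $M$ is tight, and Proposition 2.3 applies. $\bullet$
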